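\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sA}{\mathscr{A}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cTtw}{\cT^{\mathrm{tw}}}
\newcommand{\fTtw}{\fT^{\mathrm{tw}}}
\newcommand{\cTLi}{\cT_{\mathrm{Li}}}
\newcommand{\fTLi}{\fT_{\mathrm{Li}}}
\newcommand{\TGV}{\cT_{\mathrm{GV}}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
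\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ann}{Ann}

\title{Expansions, one node at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abramovich, Cadman, Fantechi and Wise proved that the stacks of twisted expansions are algebraic, and that their untwisted parts agree with the stacks of Jun Li and of Graber and Vakil. We give an elementary proof of both theorems. It rests on one calculation with the equation $xy=t$, and uses neither the moduli of twisted curves nor any representability theorem.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Expansions and their moduli}\label{sec:intro}
Let $X\to B$ be a flat family with smooth total space over a smooth curve. Assume that its only singular fiber lies over a rational point $b_0$ and consists of two smooth varieties $Y_1$, $Y_2$ crossing transversally along $D$. An \emph{expansion} of this fiber is a chain
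\begin{equation}\label{eq:chain}
Y_1\sqcup_D P\sqcup_D\cdots\sqcup_D P\sqcup_D Y_2,
\qquad P=\PP_D(N_{D/Y_1}\oplus\cO).
\end{equation}
An expansion of a pair $(Y,D)$ is a similar chain that starts with $Y$ and ends with a distinguished copy of $D$ in place of $Y_2$.

Jun Li \cite{Li} introduced these chains for the degeneration formula in Gromov--Witten theory. His stacks $\fTLi(X/B,b_0)$ and $\cTLi(Y,D)$ consist of the families that are locally pulled back from certain explicit blowups. Graber and Vakil \cite{GV} worked instead with a stack $\TGV$ of rational curves. Abramovich, Cadman, Fantechi and Wise \cite{ACFW} considered the universal degeneration $\sA^2\to\sA$ and the universal pair $(\sA,\sD)$, where $\sA=[\bA^1/\Gm]$ and $\sD=[0/\Gm]$. Their stacks $\fT$ and $\cT$ parametrize \emph{all} flat families of expansions of these two targets. They also defined the twisted versions $\fTtw$ and $\cTtw$ needed in \cite{AF}.

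\subsection{Results: algebraicity and comparison}
We prove the two main theorems of \cite[Section~1.3]{ACFW}.

\begin{theorem}[Algebraicity]\label{th:alg}
Both $\fTtw$ and $\cTtw$ are algebraic and smooth over $\ZZ$, hence locally of finite type. The substack $\fT\subset\fTtw$ is open and dense. The substack $\cT\subset\cTtw$ is open, and is dense in the open and closed locus where the distinguished divisor is untwisted.
\end{theorem}

\begin{theorem}[Comparison]\label{th:comp}
Pulling back expansions from the universal target gives the following isomorphisms.
\begin{enumerate}
\item $\cT\simeq\TGV$, over $\ZZ$.
\item $\cT\times\Spec k\simeq\cTLi(Y,D)$, if $Y$ is smooth and projective over a field $k$ and $D$ is geometrically integral, or more generally if $\Gamma(D,\cO_D)=k$.
\item $\fT\times_\sA B\simeq\fTLi(X/B,b_0)$, if $X\to B$ is projective and $D$ is geometrically connected.
\end{enumerate}
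\end{theorem}

The wording differs from \cite{ACFW} in two places where it has to. First, $\cT$ is not dense in all of $\cTtw$, because the twisting along the distinguished divisor is locally constant; this is also visible in \cite[Section~3.3]{ACFW}. Second, part (2) is stated there for irreducible $D$ and proved for smooth complex $D$. Over a general field the condition $\Gamma(D,\cO_D)=k$ is necessary, since every unit on $D_{\bar k}$ acts on $P_{\bar k}$.

\subsection{The method}
The proof in \cite{ACFW} goes through curves. It starts from the algebraicity of the stack of twisted prestable maps \cite{AOV}. It then returns to the universal target by means of a canonical $\Gm$-action on families of twisted chains, which is built using the cotangent complex, Grothendieck's existence theorem and Artin approximation. The comparison with Li's stacks requires a separate proof that these are algebraic, using Artin's representability theorem for spaces of morphisms, and then an argument with versal deformations.

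None of these tools is used here. We compare two sets of coordinates $xy=t$ and $x'y'=t'$ order by order, and find that the only obstruction to matching them is a function $\delta$ on the singular locus (Lemma~\ref{lem:key}). We apply this twice.
\begin{itemize}
\item On the groupoid presenting an expansion, the singular locus is the stabilizer $\Gm$ and $\delta$ is an additive character, so $\delta=0$. It follows that every expansion is locally a string of standard nodes.
\item For an isomorphism between expansions, the singular locus is $D$, so $\delta$ is constant. It follows that every isomorphism just rescales the smoothing parameters.
\end{itemize}
With objects and arrows both known, the two theorems can be read off. Pairs and degenerations are treated together, in all characteristics, and the twisting appears only as the exponents in a monomial.

\subsection{Earlier work}
Our models are Li's standard models modulo a torus. The \'etale charts $\sA^n$ appear in \cite[Sections~6.3 and~8.3]{ACFW}, after algebraicity has been established, and Definition~\ref{def:model} extends the description of length one expansions in \cite[Section~3.3]{ACFW}. The later accounts known to us either rely on \cite{ACFW}, as in \cite{Oe,Na}, or define the stacks by gluing Li's charts, as in \cite{LW,Zh}.

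The idea that coordinates at a node are unique up to rescaling comes from logarithmic geometry. It is due to Mochizuki \cite{Mo} and F.~Kato \cite{Ka} for curves (see also \cite[Lemma~3.6.1]{Kim}), and to Olsson \cite{Ol,Ol2} for semistable varieties and twisted curves. Kim \cite{Kim} and Chen \cite{Ch} apply it to expansions. Proposition~\ref{prop:unique} is a version of this uniqueness, which we prove directly. Proposition~\ref{prop:exist} is in the spirit of the slice theorem of \cite{AHR} but does not use it; its first step is the usual construction of a minimal presentation. The embedding in Section~\ref{sec:GV} is familiar from the theory of Losev--Manin spaces \cite{LM}.

\subsection{Conventions}
Algebraic stacks are quasi-separated, and a \emph{flat family} is a flat morphism locally of finite presentation. Besides flat descent, passage to the limit, Krull's intersection theorem, and cohomology and base change, we use three standard facts.
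\begin{enumerate}
\item[(F1)] Let $U\to S$ be a flat family of schemes whose fibers are nodal curves, not necessarily proper, and let $w$ be a node. After passing to \'etale neighborhoods of $w$ and of its image, there are a function $t$ on $S$ and an \'etale $S$-morphism $U\to\{xy=t\}\subset\bA^2_S$ \cite[Tag~0CBY]{Stacks}.
\item[(F2)] Let $U\to S$ be a flat, finitely presented morphism of schemes with geometrically reduced fibers and a section. The union of the connected components of the fibers that meet the section is open and constructible, with geometrically connected fibers \cite[9.7.12, 15.6.5]{EGA}.
\item[(F3)] A morphism between flat families of algebraic stacks is an isomorphism if it is so on all geometric fibers. (It is flat by the fiberwise criterion and representable because it is injective on stabilizers, so it is \'etale and universally bijective.)
\end{enumerate}

\section{Definitions of the stacks}

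\subsection{The universal node}\label{sec:node}
An object of $\sA(S)$ is a line bundle with a section. We denote it by the section, and write the tensor product multiplicatively. A nowhere vanishing object is uniquely isomorphic to $1$. For $t\in\sA(S)$ let
\[
N_t=\sA^2\times_\sA S
\]
be the stack of factorizations $xy\simeq t$. Each of the open substacks $\{x\ne0\}$ and $\{y\ne0\}$ maps isomorphically to $S$. In particular $N_t=S$ if $t$ is invertible.

If $S=\Spec A$ and $t\in A$, then $N_t=[\Spec R/\Gm]$ for the graded ring
\[
R=A[x,y]/(xy-t),\qquad R_d=Ax^d,\quad R_{-d}=Ay^d\quad(d\ge0).
\]
A morphism $W\to N_t$ is then a triple $(L,x,y)$ with $x\in\Gamma(L)$, $y\in\Gamma(L^{-1})$ and $xy=t$. Since $\Ann_R(x,y)=0$, \emph{an isomorphism between two flat morphisms $W\to N_t$ is unique if it exists}. By descent, its existence can be checked on a flat cover of $W$.

\subsection{Expanded degenerations and pairs}
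We recall the definitions of \cite[Section~2]{ACFW}. Over an algebraically closed field, a \emph{standard twisted expansion} is obtained from a chain as in Section~\ref{sec:intro} by taking a root of order $r_i\ge1$ along the $i$-th gluing divisor, in both pieces containing it, and regluing so that the two normal bundles are dual. For a pair one also takes a root along the distinguished divisor. A smooth fiber of a degeneration has only the trivial expansion.

\begin{definition}
An object of $\fTtw(S)$ consists of $\tau\in\sA(S)$, a flat family of algebraic stacks $C\to S$, and an $S$-morphism $C\to N_\tau$ whose geometric fibers are standard twisted expansions.

An object of $\cTtw(S)$ consists of a flat family $C\to S$, a relative Cartier divisor $D'\subset C$, and a morphism $(C,D')\to(\sA_S,\sD_S)$ whose geometric fibers are standard twisted expansions.

We call $N_\tau$ or $\sA_S$ the \emph{universal target}. An arrow over $S$ is an isomorphism over the universal target, accompanied in the first case by an isomorphism $\tau\simeq\tau'$. The objects with untwisted fibers form $\fT$ and $\cT$.
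\end{definition}

Arrows have no nontrivial $2$-automorphisms, by Section~\ref{sec:node} and Proposition~\ref{prop:local} below. As algebraic stacks glue in the \'etale topology, these four categories are stacks. For pairs, \cite{ACFW} also requires $C\to\sA_S$ to be proper; this is automatic by Remark~\ref{rem:proper}.

\subsection{Models}
Throughout, $m=n$ for degenerations and $m=n+1$ for pairs.

\begin{definition}\label{def:model}
Let $t=(t_1,\dots,t_n)\in\sA^n(S)$ and $r\in\ZZ_{>0}^m$. Form the product $N_{t_1}\times_S\dots\times_S N_{t_n}$, with coordinates $x_i,y_i$. For pairs, append one more factor $\sA$ with coordinate $x_{n+1}$. The \emph{model} $C_t$ is the open substack where
\[
y_i\text{ and }x_j\text{ do not both vanish, for all }i<j.
\]
For degenerations, map it to $N_\tau$, where $\tau=\prod t_i^{r_i}$, by
\begin{equation}\label{eq:monomial}
x=\prod x_i^{r_i},\qquad y=\prod y_i^{r_i}.
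\end{equation}
For pairs, map it to $\sA_S$ by the first of these formulas and put $D'=V(x_{n+1})$. We write $L_i$ for the line bundle of $x_i$.
\end{definition}

For $m\ge1$ the model is covered by the $m$ \emph{charts}
\[
C^i=\{y_j\neq0\text{ for }j<i,\ \ x_j\ne0\text{ for }j>i\}.
\]
We have $C^i=N_{t_i}$ for $i\le n$, and $C^{n+1}=\sA_S$. Thus $C_t$ is built by attaching the charts one after another, identifying $\{y_i\ne0\}\subset C^i$ with $\{x_{i+1}\neq0\}\subset C^{i+1}$; both are copies of $S$. Deleting an invertible entry of $t$ does not change the model.

Over a field we may therefore assume $t=0$. Then $C_t$ is the union of the \emph{pieces} $V(x_i,y_{i+1})$ for $0\le i\le n$, where undefined coordinates are omitted. For $0<i<m$, the map $[y_i^{r_i}:x_{i+1}^{r_{i+1}}]$ presents the $i$-th piece as the root stack of $P$ of orders $r_i$ and $r_{i+1}$. The remaining pieces are root stacks of $\sA$. The two normal bundles at the $i$-th \emph{node} $V(x_i,y_i)$ are $L_i^{\pm1}$. Hence the models are twisted expansions, and their geometric fibers are exactly the standard twisted expansions. Topologically such a fiber is a string of open points separated by nodes, with $D'$ as one more closed point at the far end.

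\begin{lemma}\label{lem:bundles}
Let $(A,\fm)$ be a local ring and let $t_1,\dots,t_n\in\fm$.
\begin{enumerate}
\item The map $C_t\to\Spec A$ is universally closed.
\item Every line bundle on $C_t$ has the form $L=\bigotimes L_i^{d_i}$.
\item If all $d_i\ge0$, then $\Gamma(L)$ is free on $\prod x_i^{d_i}$, and for degenerations $\Gamma(L^{-1})$ is free on $\prod y_i^{d_i}$. In particular $\Gamma(C_t,\cO)=A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each chart is $[\Spec R/\Gm]$ with $R_0=A$. For a homogeneous ideal $J$, the ring $A/J_0$ is a direct summand of $R/J$, so the image of $V(J)$ is $V(J_0)$. This holds over any base and gives (1).

Every proper homogeneous ideal of $R$ vanishes at the origin of the closed fiber. So a homogeneous element of a graded invertible module that generates it at the origin generates it everywhere, and a line bundle restricts to some $L_i^{d_i}$ on $C^i$. The other $L_j$ are trivial there. Successive identifications differ on the overlap by a unit of $A$, and these units can be absorbed one at a time. This gives (2).

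Trivialize $L_j$ on $C^i$ by $y_j^{-1}$ for $j<i$ and by $x_j$ for $j>i$. A section of $L$ is then $c_ix_i^{d_i}$ on $C^i$, with $c_i\in A$, and the gluing condition is $c_{i+1}=t_i^{d_i}c_i$. This and the symmetric argument give (3).
\end{proof}

\begin{corollary}\label{cor:endo}
Over a field, every smooth morphism $N_0\to N_0$ is an isomorphism that rescales $x$ and $y$ and possibly exchanges them.
\end{corollary}

\begin{proof}
Up to the exchange, it is $(L_1^d,ax^d,by^d)$ with $d\ge0$. By smoothness the preimage of the reduced node is the reduced node. Hence $d=1$ and $ab\ne0$.
\end{proof}

\begin{lemma}\label{lem:blowup}
Let the $t_i$ be the coordinates on $S=\bA^n$, and let all $r_i=1$. The model $C_{(t_1,t_2,t_3,\dots)}$ is the blowup of $C_{(t_1t_2,t_3,\dots)}$ along $V(x_1,t_1)$. For pairs, $C_{(t_1)}$ is the blowup of $\sA\times\bA^1$ along $\sD\times0$, and $D'$ is the strict transform of $\sD\times\bA^1$. In particular, untwisted models are representable and proper over the universal target.
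\end{lemma}

\begin{proof}
The blowup of $\{xy=t_1t_2\}$ along $V(x,t_1)$ has two charts:
\[
\{x_1y_1=t_1\},\ \ (x,y)=(x_1,y_1t_2);\qquad
\{x_2y_2=t_2\},\ \ (x,y)=(t_1x_2,y_2).
\]
They are glued by $y_1x_2=1$. Modulo $\Gm$ this is the degeneration model $C_{(t_1,t_2)}\to N_{t_1t_2}$. By Definition~\ref{def:model}, $C_{(t_1,t_2,t_3,\dots)}$ is its pullback along the flat projection $C_{(t_1t_2,t_3,\dots)}\to N_{t_1t_2}$. The assertion about $C_{(t_1)}$ is the same calculation with $y,y_2,t_2$ omitted.
\end{proof}

\section{Coordinates at a node}

\subsection{The infinitesimal calculation}
Let $(A,\fm,k)$ be a noetherian local ring and $W$ an algebraic stack of finite type over $A$. Put $W_j=W\otimes A/\fm^{j+1}$ and $I_j=\fm^j/\fm^{j+1}$. Consider two flat morphisms
\[
f=(L,x,y):W\to N_t,\qquad f'=(L',x',y'):W\to N_{t'},\qquad t,t'\in\fm.
\]
We assume that they \emph{have the same branches}: as closed substacks of $W_0$ we have $V(x)=V(x')$ and $V(y)=V(y')$, and their intersection $Z\subset W_0$ is nonempty. For $\lambda\in A$ we study the linear equations
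\begin{equation}\tag{$E_\lambda$}
ux=x',\qquad uy'=\lambda y
\end{equation}
in an unknown $u:L\to L'$. When $\lambda$ is a unit, an invertible solution is an isomorphism between $(L,x,\lambda y)$ and $f'$.

\begin{lemma}\label{lem:key}
\begin{enumerate}
\item Suppose that $(E_\lambda)$ has a solution on $W_{j-1}$, which is no condition if $j=0$. Locally it lifts to some $u$ on $W_j$ with
\begin{equation}\label{eq:delta}
ux=x',\qquad uy'=(\lambda+\epsilon)y,\qquad \epsilon\in I_j\otimes_k\cO_{W_0}.
\end{equation}
The restrictions $\epsilon|_Z$ are independent of all choices, and so define
\[
\delta\in I_j\otimes_k\Gamma(Z,\cO_Z).
\]
If $\delta$ is the class of a constant $c\in\fm^j$, then $(E_{\lambda+c})$ has a solution on $W_j$.
\item If $(E_\lambda)$ has a solution on every $W_j$, then $\lambda$ is a unit and $(E_\lambda)$ has an invertible solution on a neighborhood of $W_0$.
\end{enumerate}
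\end{lemma}

\begin{proof}
Work on smooth affine charts where $L$ and $L'$ are trivial. By flatness, the ideal of $W_{j-1}$ in $W_j$ is $I=I_j\otimes_k\cO_{W_0}$, and on $W_0$ we have
\[
\Ann(x)=(y),\qquad \Ann(y)=(x),\qquad (x)\cap(y)=0.
\]
Hence $\Ann(x,y')=0$ on $W_0$, and by induction on every $W_j$. So local solutions on $W_j$ are unique and glue.

(1) For any lift $u$, the errors $\alpha=x'-ux$ and $\beta=uy'-\lambda y$ lie in $I$ and satisfy
\[
y'\alpha+x\beta=t'-\lambda t.
\]
The right side is a constant and the left side lies in $(x,y)I$. Since $Z\neq\emptyset$, the constant is zero in $A/\fm^{j+1}$. It follows that $y'\alpha=x\beta=0$, so $\alpha\in xI$ and $\beta\in yI$. We can therefore choose $u$ with $\alpha=0$, and this gives \eqref{eq:delta}. We remain free to add an element of $yI$ to $u$ and an element of $xI$ to $\epsilon$, and these are the only choices. Together they change $\epsilon$ by an arbitrary element of $(x,y)I$. So $\delta$ is well defined, and if $\delta=c$ we can arrange $\epsilon=c$.

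(2) Locally on $W_0$ write $x'=ax$ and $y'=by$ with $a,b$ units. A solution there satisfies $u\equiv a$ modulo $y$ and $ub\equiv\lambda$ modulo $x$. Restricting to $Z$ shows that $\lambda$ is a unit, and then $u$ is a unit on both branches. At a point of $W_0$, Krull's theorem shows that $(x',\lambda y)$ is zero in the module $\cO^2/\cO\cdot(x,y')$. This gives local solutions. They are invertible near $W_0$, so they glue by Section~\ref{sec:node}.
\end{proof}

\subsection{Uniqueness of coordinates}

\begin{proposition}\label{prop:unique}
In the situation above, assume that $W$ is universally closed over $A$, that $\Gamma(W,\cO)=A$, and that $\Gamma(Z,\cO)=k$.
\begin{enumerate}
\item An object $\xi\in\sA(W)$ that is invertible at some point of $W_0$ has no nontrivial automorphism, even after a flat extension of $A$.
\item There are unique isomorphisms $x\simeq x'$ and $y\simeq y'$ in $\sA(W)$. Their product comes from a unique isomorphism $t\simeq t'$ in $\sA(A)$.
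\end{enumerate}
\end{proposition}

\begin{proof}
An automorphism of $\xi$ is a constant $c$ with $(c-1)\xi=0$. As $\{\xi\ne0\}$ is faithfully flat over $A$, this proves (1). It applies to $x$ and $y$, because $f$ is flat and $Z\ne\emptyset$.

Every $\delta$ in Lemma~\ref{lem:key}(1) is constant. Correcting $\lambda$ order by order, we find $\lambda\in\widehat A$ for which $(E_\lambda)$ is solvable on all $W_j$. Since $W$ is universally closed, Lemma~\ref{lem:key}(2) gives an invertible solution on all of $W\otimes\widehat A$. The resulting isomorphisms $x\simeq x'$ and $y\simeq y'$ are unique, and descend to $W$, by (1). Their product is a unit of $\Gamma(W,\cO)=A$.
\end{proof}

\subsection{Existence of coordinates}

\begin{proposition}\label{prop:exist}
Let $C\to S$ be a twisted expansion of the universal target, $s$ a geometric point of $S$, and $z$ a node of $C_s$. After replacing $S$ by an \'etale neighborhood of $s$, the node $z$ has an open neighborhood isomorphic over $S$ to some $N_t$, and disjoint from $D'$ in the case of pairs.
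\end{proposition}

\begin{proof}
Delete $D'$ from $C$. We pass freely to affine \'etale neighborhoods of $s$.

{\sc Step 1: A curve covering the node.}
Choose a smooth morphism from a scheme to $C$ whose image contains $z$. The singular subscheme of its fiber is the preimage of the reduced nodes, so it is smooth. Pick a closed point $w$ of this subscheme over $z$ with separable residue field. Lift a regular system of parameters at $w$ to the ambient scheme, and let $U$ be the zero locus of the lifts. By the Jacobian criterion, $U\to C$ is smooth of relative dimension $1$ near $w$. So we may assume that $U\to S$ is a flat family of nodal curves, and (F1) provides a smooth morphism
\[
f=(\cO,x,y):U\to N_t .
\]

Call $U$ \emph{small} if it is quasi-compact, its geometric fibers over $S$ are connected, and $V(x,y)\to V(t)$ is an isomorphism. After localizing $S$, any neighborhood of $w$ contains a small one. Indeed, the \'etale map $V(x,y)\to V(t)$ becomes an open immersion on an affine neighborhood of $w$. Apply (F2) to a section through a smooth point of the connected component of $w$ in the fiber, and then shrink $S$ to make the open immersion surjective.

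Let $U$ be small, with open image $C'\subset C$. Where $t\ne0$, a geometric fiber of $U$ is smooth and connected, so the fiber of $C'$ is a point. Where $t=0$, it is connected with exactly one node, so the fiber of $C'$ is $N_0$. In this case removing the node from the curve leaves at most two components, hence exactly one over each open point of $N_0$. Over the node of $N_0$ the fiber of $U\to C'$ is $\Gm$. Thus \emph{$U\to C'$ has connected geometric fibers}.

{\sc Step 2: The obstruction is an additive character.}
Let $G=U\times_CU$ and let $f_1,f_2:G\to N_t$ be the two pullbacks of $f$. We claim that $f_1\simeq f_2$ near $G_s$.

On $U_s$, the morphism $f$ and the projection to $C'_s\simeq N_0$ have the same branches, once those of $C'_s$ are suitably ordered. Here $Z$ is the reduced point $w$. By Lemma~\ref{lem:key} over a field, the two morphisms agree up to rescaling $y$. So $f$ factors through $C'_s$, and $f_1\simeq f_2$ on $G_s$.

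The groupoid $G\rightrightarrows U$ and the morphism $f$ are defined over a finitely generated ring. To prove the claim we may therefore work over a noetherian local ring whose closed point lies under $s$. Suppose that $f_1\simeq f_2$ on $G_{j-1}$, with $j\ge1$, and apply Lemma~\ref{lem:key}(1) to $W=G$ with $\lambda=1$. Now $Z$ is the stabilizer of $w$, which is geometrically $\Gm$. On $U\times_CU\times_CU$ we can compose two solutions of \eqref{eq:delta}, and their factors $1+\epsilon$ multiply. Therefore
\[
\delta(gh)=\delta(g)+\delta(h)\qquad\text{on }Z\times Z.
\]
A Laurent polynomial with this property is zero, in any characteristic. So $\delta=0$ and $f_1\simeq f_2$ on $G_j$. The claim follows by induction and Lemma~\ref{lem:key}(2).

{\sc Step 3: Descent.}
Let $G'\subset G$ be the largest open subspace on which $f_1\simeq f_2$. It is closed under inversion and composition, since this condition can be checked on a flat cover. It contains the identity at $w$, so after passing to a smaller small $U$ it contains all identities. On each geometric fiber of $U\to C'$ it then defines an equivalence relation with open classes. These fibers are connected, so $G'=G$.

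The isomorphism $f_1\simeq f_2$ satisfies the cocycle condition by uniqueness. Hence $f$ descends to a smooth morphism $C'\to N_t$, which is an isomorphism by Corollary~\ref{cor:endo} and (F3).
\end{proof}

\section{The stacks of expansions are algebraic}

\subsection{Objects}

\begin{proposition}\label{prop:local}
Every object of $\fTtw(S)$ or $\cTtw(S)$ is, \'etale locally on $S$, isomorphic to a model.
\end{proposition}

\begin{proof}
We work near a geometric point $s$, and take $\tau$ to be a function. If $\tau(s)\neq0$ then $C=S$ near $s$, by (F3). In all other cases let $C_s$ have $n$ nodes and twisting $r$.

{\sc Step 1: The charts.}
Proposition~\ref{prop:exist} gives a neighborhood $N_{t_i}\subset C$ of the $i$-th node. We name its coordinates so that, on $C_s$, the point $\{x_i\ne0\}$ precedes $\{y_i\ne0\}$.

For pairs we need one more chart. Take a smooth $U\to C$, with $U$ affine and smooth over $S$, that has a section lying over $D'$. Use (F2) to make its fibers connected. The geometric fibers of its image are connected, contain $D'$, and contain no node. By (F3), the divisor $D'$ identifies this image with $\sA_S$.

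In successive charts, $\{y_i\ne0\}$ and $\{x_{i+1}\ne0\}$ are open copies of $S$ in $C$ that meet over $s$. After shrinking $S$ they coincide. The charts thus assemble to a morphism $h:C_t\to C$, which is an isomorphism over $s$.

{\sc Step 2: The map to the target.}
Pull back to $C_t$ the line bundle $L$ and the sections $x,y$ of the universal target, and apply Lemma~\ref{lem:bundles} over the local ring of $S$. Comparing weights on $C_s$ gives $L\simeq\bigotimes L_i^{r_i}$. Hence $x=a\prod x_i^{r_i}$ and, for degenerations, $y=b\prod y_i^{r_i}$. The constants $a,b$ are units, because $x$ and $y$ are not identically zero on $C_s$. So, after shrinking $S$, the map from $C_t$ to the target is isomorphic to \eqref{eq:monomial}.

{\sc Step 3: The other fibers.}
On any geometric fiber, $h$ is now a morphism of standard twisted expansions that is an open immersion on each chart. It preserves the first open point, the only one where $x\ne0$. It cannot exchange the branches at a node, since $L$ has positive weight there on both sides. So it sends the first node to the first node, the second to the second, and so on. It also preserves the last open point, which is the only one where $y\neq0$ or, for pairs, the only one specializing to $D'$. Thus $h$ is an isomorphism on every geometric fiber, and (F3) applies.
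\end{proof}

\begin{remark}\label{rem:proper}
It follows that every expansion is proper over its target. For untwisted models this is Lemma~\ref{lem:blowup}. A twisted model maps to the untwisted model with parameters $t_i^{r_i}$. This map is proper, being locally the coarse space map of $[\{x_iy_i=t_i\}/\mu_{r_i}]$ or of $[\bA^1/\mu_{r_m}]$.
\end{remark}

\subsection{Arrows}
Let $(A,\fm,k)$ be a local ring and let $X$ be flat over the universal target $N_\tau$ or $\sA_A$. Let $D$ be the locus $V(x,y)$, respectively $V(x)$, in the closed fiber $X_0$. Given a model over the same target, write $X_t$ for its pullback to $X$. For degenerations, such a model comes with an isomorphism $\prod t_i^{r_i}\simeq\tau$. We consider two cases:
\begin{enumerate}
\item[(a)] $X$ is the universal target;
\item[(b)] $X$ is a proper, finitely presented $A$-scheme with $\Gamma(X_0,\cO)=\Gamma(D,\cO)=k$, and the models are untwisted.
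\end{enumerate}

\begin{proposition}\label{prop:isom}
Let $(t,r)$ and $(t',r')$ be models with all $t_i,t'_i\in\fm$. Let $\phi:X_t\to X_{t'}$ be an isomorphism over $X$, preserving the distinguished divisor in the case of pairs. Then $n=n'$ and $r=r'$, and $\phi$ is induced by a unique isomorphism $t\simeq t'$ in $\sA^n(A)$. For degenerations, this isomorphism is compatible with the identifications with $\tau$.
\end{proposition}

\begin{proof}
By finite presentation we may assume that $A$ is noetherian. Put $W=X_t$, and let $x_i',y_i'$ be the pullbacks by $\phi$ of the coordinates of $X_{t'}$. We check the hypotheses of Proposition~\ref{prop:unique} for the flat morphisms $(x_i,y_i)$ and $(x_i',y_i')$.

On the closed fiber, $\phi$ preserves the pieces, as sets, and their order. Indeed, the zeroth piece is the closure of $\{x\ne0\}$, and for degenerations the last is the closure of $\{y\ne0\}$. In case (a) the pieces are the irreducible components, and they form a chain. In case (b) the fiber over each point of $D$ is a chain of lines that starts on the zeroth piece and has one line in each copy of $P$. So $n=n'$, and in case (a) the weights of $L$ at the closed points give $r=r'$. By flatness, $V(x_i)\subset W_0$ is the schematic closure of $\{y_i\neq0\}$, which is the complement of the pieces before the $i$-th node. The same holds with $x$ and $y$ exchanged and the order reversed. Hence the two morphisms have the same branches.

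In case (a) we have $Z=B\Gm$, and the remaining hypotheses are Lemma~\ref{lem:bundles}. In case (b) we have $Z=D$, and $W$ is proper by Lemma~\ref{lem:blowup}. Functions on $W_0$ are constant along the inserted lines, so $\Gamma(W_0,\cO)=\Gamma(X_0,\cO)=k$. Then $\Gamma(W,\cO)=A$ by cohomology and base change.

We obtain unique isomorphisms $x_i\simeq x_i'$ and $y_i\simeq y_i'$, with products $\lambda_i:t_i\simeq t_i'$. For pairs we also have $x_{n+1}\simeq x'_{n+1}$, since both define the same Cartier divisor. By Proposition~\ref{prop:unique}(1), the resulting isomorphism $\prod x_i^{r_i}\simeq\prod(x_i')^{r_i}$ is the one that comes from $\phi$ being a morphism over $X$. The same holds for $y$, and multiplying the two gives the compatibility with $\tau$. So the map $W\to C_{t'}$ defined by $\phi$ agrees, over the universal target, with the composite $W\to C_t\xrightarrow{\lambda}C_{t'}$. This says that $\lambda$ induces $\phi$. Any other choice of $\lambda$ would give isomorphisms $x_i\simeq x_i'$ and $y_i\simeq y_i'$ too, so $\lambda$ is unique.
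\end{proof}

\subsection{Algebraicity}

\begin{proof}[Proof of Theorem~\ref{th:alg}]
Let $T$ be $\fTtw$ or $\cTtw$. For each $n$ and $r$ the models define a morphism $\sA^n\to T$. We show that it is representable and \'etale. By Proposition~\ref{prop:local}, it suffices to study $F=\sA^n\times_TS$ when $S\to T$ is a model $(t',r')$. For pairs we may assume that the last entries of $r$ and $r'$ agree, as $F$ is empty otherwise.

Let $J\subset\{1,\dots,n'\}$, and let $\iota:J\to\{1,\dots,n\}$ be strictly increasing with $r_{\iota(j)}=r'_j$. Let $S_J\subset S$ be the open set where $t'_j\neq0$ for all $j\notin J$. Putting $t'_j$ in position $\iota(j)$ and $1$ in the other positions defines a section $\sigma_\iota:S_J\to F$.

Now apply Proposition~\ref{prop:isom}(a), after deleting invertible entries. Over a local ring, every point of $F$ comes from some $\sigma_\iota$ and has no nontrivial automorphism. Two points over the same point of $S$ are isomorphic exactly when they match the nodes of the closed fiber in the same way. Since $F$ commutes with filtered colimits of rings, it follows that $F$ is a sheaf of sets in which the equalizer of any two sections over an $S$-scheme is open. So the finitely many $\sigma_\iota$ are open immersions covering $F$, and $F$ is a scheme \'etale over $S$.

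Thus $\coprod_{n,r}\bA^n\to T$ is representable and smooth, and it is a cover by Proposition~\ref{prop:local}. So $T$ is the quotient of a smooth groupoid, and is algebraic and smooth over $\ZZ$. It is quasi-separated because each $\bA^n\times_T\bA^{n'}$ is a scheme of finite type over $\ZZ$.

For pairs, the last entry of $r$ is constant on each chart, so it is locally constant on $T$; restrict to the charts where it is $1$. In the chart $\bA^n$, the untwisted locus is where $t_i\ne0$ whenever $r_i>1$. This locus is open and dense.
\end{proof}

\section{Comparison with the approaches of Li and Graber--Vakil}

\subsection{Li's stacks}
We recall Li's construction \cite{Li}, in the form given in \cite[Sections~6.1 and~6.2]{ACFW}. Expansions are trivial away from $b_0$, so we may shrink $B$ and fix an \'etale function $\tau:B\to\bA^1$ that cuts out $b_0$. The divisors $Y_2$ and $Y_1$ define a smooth morphism $(x,y):X\to N_\tau$.

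Li's family $X[\ell]$ lies over
\[
B[\ell]=\{t_1\cdots t_{\ell+1}=\tau\}\subset B\times\bA^{\ell+1}.
\]
One starts from $X[0]=X$. To pass from $X[\ell]$ to $X[\ell+1]$, one replaces the first parameter by a product $t_1t_2$ and resolves the resulting singularity $x_1y_1=t_1t_2$ by the closure of the graph of $[x_1:t_1]$. This is the blowup of $V(x_1,t_1)$; the other small resolution differs only by exchanging $t_1$ and $t_2$. For a pair, $Y[1]$ is the blowup of $Y\times\bA^1$ along $D\times0$, and one continues in the same way.

The objects of $\fTLi(X/B,b_0)$ and $\cTLi(Y,D)$ are the families that are \'etale locally pulled back from these. The arrows over $S$ are all isomorphisms over $X\times_BS$, respectively all isomorphisms of pairs over $Y\times S$.

\begin{proof}[Proof of Theorem~\ref{th:comp}(2) and (3)]
Blowing up commutes with flat base change, so Lemma~\ref{lem:blowup} gives $X[\ell]=X_t$ and $Y[\ell]=Y_t$. By Proposition~\ref{prop:local}, an object of $\cT$ or of $\fT\times_\sA B$ is locally an untwisted model whose parameters are functions. In the second case we can absorb a unit into $t_1$, inserting an invertible entry if $n=0$, so that the identification $\prod t_i\simeq\tau$ is an equality. Hence pullback of expansions defines morphisms
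\[
\cT\times\Spec k\to\cTLi(Y,D),\qquad \fT\times_\sA B\to\fTLi(X/B,b_0),
\]
and they are locally essentially surjective.

It remains to prove full faithfulness, which can be checked on models over local rings. If $\tau$ is invertible there is nothing to prove. Otherwise we verify hypothesis (b). We have $\Gamma(D,\cO)=k$ by assumption. Components of $Y$ that miss $D$ play no role and may be discarded. Then each of $\Gamma(Y,\cO)$, $\Gamma(Y_1,\cO)$ and $\Gamma(Y_2,\cO)$ is a field that embeds in $\Gamma(D,\cO)$, so it equals $k$. These equalities persist under field extension, so (b) holds. Cases (a) and (b) of Proposition~\ref{prop:isom} now identify the arrows on both sides with the same isomorphisms $t\simeq t'$.
\end{proof}

\subsection{The stack of Graber and Vakil}\label{sec:GV}
The stack $\TGV$ parametrizes prestable curves $(E;p_0,p_1,p_\infty)$ of genus $0$ such that every component of a geometric fiber has at least two special points, and $p_1,p_\infty$ lie on the same component. Every leaf of the dual tree must be marked. So each geometric fiber is a chain $E_0\cup\dots\cup E_n$ with $p_1,p_\infty\in E_0$ and $p_0\in E_n$.

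\begin{proof}[Proof of Theorem~\ref{th:comp}(1)]
Pull back expansions to the pair $(\PP^1,0)$, and mark the distinguished divisor and the preimages of $1$ and $\infty$. This defines $\cT\to\TGV$.

The contraction to $\PP^1$ is a section of $\cO(p_\infty)$ with values $0$ and $1$ at $p_0$ and $p_1$. Such a section is unique, because $\cO(p_\infty-p_0-p_1)$ has no sections on the fibers. So isomorphisms of marked curves are the same as isomorphisms of pairs over $\PP^1$. The functor is therefore fully faithful, by Propositions~\ref{prop:local} and~\ref{prop:isom}.

For local essential surjectivity, let $E$ be an object over a strictly henselian ring $(A,\fm)$. Put $q_0=p_1$, and for $1\le i\le n$ choose a section $q_i$ through a nonspecial point of $E_i$. By cohomology and base change, $\cO(q_i)$ is generated by two sections $a_i$ and $b_i$ vanishing on $p_0$ and $p_\infty$ respectively. Scale them so that $a_0=b_0$ on $p_1$.

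On the closed fiber $\cO(q_{i-1}+q_i)$ has three independent sections, and $a_{i-1}a_i$ and $b_{i-1}b_i$ show that $p_0,p_\infty$ impose independent conditions. So $\cO(q_{i-1}+q_i-p_0-p_\infty)$ has no $H^1$ there, and its module of sections over $A$ is free on $a_ib_{i-1}$. Since $a_{i-1}b_i$ is zero on the closed fiber, we get
\[
a_{i-1}b_i=t_i\,a_ib_{i-1},\qquad t_i\in\fm,\qquad 1\le i\le n.
\]
In $(\PP^1_A)^{n+1}$, with coordinates $w_i=a_i/b_i$, these equations cut out the expansion $(\PP^1)_t$ with contraction $w_0$. Indeed, over $w_0\neq0$ they determine all the $w_i$. Over $w_0\ne\infty$ their zero locus is covered by the charts $\{x_iy_i=t_i\}$, where $x_i=w_{i-1}$ and $y_i=1/w_i$, together with the affine line with coordinate $x_{n+1}=w_n$.

The resulting morphism $E\to(\PP^1)_t$ respects the markings and is an isomorphism on the closed fiber. Both curves are proper and flat over $A$, so it is an isomorphism.
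\end{proof}

\end{document}
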